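\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dom}{dom}
\newcommand{\N}{\mathbb N}

\begin{document}

\begin{flushleft}
{\Large\bf Counting eigenvalues of Jacobi matrices\\[1.5mm]
with power asymptotics by linear algebra}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
For Jacobi matrices whose entries have power asymptotics, R.~Pruckner decided when the limit circle case occurs and estimated the upper density of the spectrum from both sides. We give a short elementary proof of his theorem, with better constants. The lower estimate comes from one Gram determinant and the upper estimate from a dimension count. The same arguments prove his second theorem, on the critical case. They use no entire functions, no canonical systems and no asymptotic theorems for difference equations.}

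\section{Introduction}

Given $\rho_n>0$ and $q_n\in\mathbb R$ for $n\in\N=\{0,1,\dots\}$, let $J$ be the Jacobi matrix which acts on sequences by
\[
(Jf)_n=\rho_nf_{n+1}+q_nf_n+\rho_{n-1}f_{n-1},\qquad \rho_{-1}:=0 .
\]
Its restriction to finitely supported sequences is symmetric in $\ell^2(\N)$. The defect indices are either $(0,0)$, the limit point case (lpc), or $(1,1)$, the limit circle case (lcc). By a \emph{solution} we mean a real sequence $u$ with $(Ju)_n=0$ for all large $n$. We take two facts from the classical theory \cite[Chapters~1 and~4]{Akh}.
\begin{itemize}
\item $J$ is in the lcc if and only if every solution is square summable.
\item In the lcc, every selfadjoint extension $A$ in $\ell^2(\N)$ acts as $f\mapsto Jf$ and has discrete spectrum.
\end{itemize}
An eigenvector is determined by its first entry, so the eigenvalues of $A$ are simple and have real eigenvectors. We fix any $A$, write $\sigma(J)$ for its spectrum, and put $n_\sigma(r):=\#(\sigma(J)\cap[-r,r])$. The convergence exponent of the spectrum is
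$\rho(\sigma(J))=\limsup_{r\to\infty}\log n_\sigma(r)/\log r$.

For a regular off-diagonal and a small diagonal, C.~Berg and R.~Szwarc \cite{BS} identified $\rho(\sigma(J))$ with the convergence exponent of $(\rho_n)$. R.~Pruckner \cite{P} admitted a diagonal comparable to the off-diagonal, assuming
\begin{equation}\label{as1}
\rho_n=n^{\beta_1}\Big(x_0+\frac{x_1}n+O(n^{-1-\epsilon})\Big),\qquad
q_n=n^{\beta_2}\Big(y_0+\frac{y_1}n+O(n^{-1-\epsilon})\Big).
\end{equation}
Throughout, the parameters are real, $x_0>0$, $y_0\ne0$ and $\epsilon>0$; we may take $\epsilon\le1$. His proof draws the asymptotics of solutions from theorems of R.~Kooman \cite{K1,K2}. It then bounds the Nevanlinna matrix, from below by a result of \cite{BS} and from above by estimating an infinite matrix product. Finally it passes to eigenvalues through the relations between the type and the zeros of an entire function. The critical case also requires the bounds for canonical systems from \cite{PRW}.

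Both halves of this scheme have been developed since. D.~Yafaev \cite{Y1,Y2} obtained the asymptotics of solutions from an explicit Ansatz and a Volterra equation. Finer growth estimates for the Nevanlinna matrix are due to Pruckner, J.~Reiffenstein and H.~Woracek \cite{PReW} and to Reiffenstein \cite{Re}, both by way of canonical systems. The latter paper includes a computation of the order for two-term power asymptotics.

Here we prove the two theorems of \cite{P} by counting eigenvalues directly. The main one reads as follows.

\begin{theorem}\label{T1}
Suppose that \eqref{as1} holds.
\begin{itemize}
\item[(i)] If $\beta_1<\beta_2$, or $\beta_1=\beta_2$ and $2x_0<|y_0|$, then $J$ is in the lpc.
\item[(ii)] If $\beta_1>\beta_2$, or $\beta_1=\beta_2$ and $2x_0>|y_0|$, then the lcc occurs exactly when $\beta_1>1$.
\end{itemize}
Whenever the lcc occurs, $\rho(\sigma(J))=1/\beta_1$ and
\begin{equation}\label{dens}
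\Big(\frac1{x_0}\Big)^{1/\beta_1}\le\limsup_{r\to\infty}\frac{n_\sigma(r)}{r^{1/\beta_1}}
\le\frac{\beta_1}{\beta_1-1}\Big(\frac{2a}{x_0}\Big)^{1/\beta_1},
\end{equation}
where $a:=1$ if $\beta_1>\beta_2$, and $a:=(1-y_0^2/(4x_0^2))^{-1/2}$ if $\beta_1=\beta_2$.
\end{theorem}

\begin{remark}
Both inequalities are stronger than those of \cite[Theorem~1]{P}. There the left side has the extra factor $(\beta_1-1)/\beta_1$, and the right side has $e$ in place of $2^{1/\beta_1}<2$.
\end{remark}

The second theorem concerns the critical case, with one more term in the expansions:
\begin{equation}\label{as2}
\begin{aligned}
\rho_n&=n^{\beta}\Big(x_0+\frac{x_1}n+\frac{x_2}{n^2}+O(n^{-2-\epsilon})\Big),\\
q_n&=n^{\beta}\Big(y_0+\frac{y_1}n+\frac{y_2}{n^2}+O(n^{-2-\epsilon})\Big),\qquad |y_0|=2x_0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
Suppose that \eqref{as2} holds, and put $\beta_*:=\frac{2x_1}{x_0}-\frac{2y_1}{y_0}$.
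\begin{itemize}
\item[(i)] If $\beta\le\frac32$ or $\beta>\beta_*$, then $J$ is in the lpc.
\item[(ii)] If $\frac32<\beta<\beta_*$, then $J$ is in the lcc. The exponent $\rho(\sigma(J))$ equals $\frac1\beta$ for $\beta\ge2$, and lies in $\big[\frac1\beta,\frac1{2(\beta-1)}\big]$ for $\beta<2$.
\item[(iii)] If $\beta=\beta_*>\frac32$, then the lcc occurs exactly when $2<\beta<\frac32+\frac{2z_2}{x_0}$, with
\[
z_2=x_0\Big(\frac{2x_2}{x_0}-\frac{2y_2}{y_0}+\frac{y_1}{y_0}-\frac{2x_1y_1}{x_0y_0}+\frac{2y_1^2}{y_0^2}\Big),
\]
and then $\rho(\sigma(J))=\frac1\beta$.
\end{itemize}
Whenever the lcc occurs, $\limsup_{r\to\infty}n_\sigma(r)/r^{1/\beta}\ge x_0^{-1/\beta}$.
\end{theorem}

The proof of Theorem~\ref{T1} has three steps. First we bound an arbitrary sequence $f$ in terms of $Jf$, using its Wronskian with an approximate solution. This decides between lpc and lcc. Next, a Gram determinant shows that the product of the first $N$ eigenvalues is $O(\rho_0\cdots\rho_{N-1})$, which gives the lower bound. Finally we cut $\N$ into intervals and make $f$ vanish at two neighbouring points at each cut. The first step then yields $\|Jf\|\ge r\|f\|$, so the number of these conditions bounds the number of eigenvalues in $(-r,r)$. For Theorem~\ref{T2} we change the approximate solution and the cuts.

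Several ingredients have earlier sources. The approximate solutions are of Liouville--Green type and are essentially those of \cite{Y1,Y2}. The Wronskian estimate is akin to the Tur\'an determinant method, see \cite{ST}. The product $\rho_0\cdots\rho_{N-1}$ also underlies the lower bounds in \cite{BS,P}. Cutting into pieces of equal mass is a classical device in eigenvalue estimates, see \cite{BiS}, and partitions are used to estimate monodromy matrices in \cite{Ro,PReW}. Our contribution is the pair of counting arguments in Steps~2 and~3, which replace the Nevanlinna matrix. Beyond the two facts listed above, the only spectral theory we need is the min--max principle.

\section{Proof of Theorem 1}

We begin with the simplest form of A.~Wouk's criterion \cite{W}:
\begin{equation}\label{wouk}
|q_n|\ge\rho_n+\rho_{n-1}\ \text{ for all large }n\quad\Longrightarrow\quad\text{lpc}.
\end{equation}
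Indeed, take the solution with $u_{m-1}=u_m=1$ for a large $m$. The inequality $\rho_n|u_{n+1}|\ge|q_n||u_n|-\rho_{n-1}|u_{n-1}|$ shows inductively that $|u_n|$ is nondecreasing from there on. This proves \eqref{wouk} and hence (i). From now on we are in case (ii) and write $\beta:=\beta_1$.

\subsubsection*{\underline{Step 1:} Size of solutions}

We first construct a complex sequence $\phi$, defined for large $n$, such that
\begin{equation}\label{app}
\omega_n:=\rho_{n-1}\IM\big(\phi_n\overline{\phi_{n-1}}\big)\to1,\qquad
\sum_n|\phi_n(J\phi)_n|<\infty .
\end{equation}
By \eqref{as1}, the sequences
\[
\frac{\rho_{n-1}}{\rho_n}=1-\frac\beta n+O(n^{-1-\epsilon}),\qquad
\frac{q_n}{\rho_n}=n^{\beta_2-\beta_1}\Big(\frac{y_0}{x_0}+\frac{\rm const}n+O(n^{-1-\epsilon})\Big)
\]
have bounded variation, and the limit of the second lies in $(-2,2)$. So for large $n$ the polynomial $\rho_nx^2+q_nx+\rho_{n-1}$ has a zero $\alpha_n$ in the upper half-plane, with $|\alpha_n|^2=\rho_{n-1}/\rho_n$ and $\IM\alpha_n\to1/a$. Simple zeros depend smoothly on the coefficients, so $(1/\alpha_n)$ has bounded variation too. Let $\phi_{n+1}:=\alpha_n\phi_n$, normalised by
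\begin{equation}\label{mod}
|\phi_n|^2=a/\rho_{n-1}.
\end{equation}
Then \eqref{app} holds, because
\[
\omega_{n+1}=a\,\frac{\rho_n}{\rho_{n-1}}\IM\alpha_n,\qquad
(J\phi)_n=\rho_{n-1}\phi_n\Big(\frac1{\alpha_{n-1}}-\frac1{\alpha_n}\Big).
\]

The rest of this step uses only \eqref{app}. The Wronskian $W_n(f,g):=\rho_{n-1}(f_ng_{n-1}-f_{n-1}g_n)$ obeys Green's identity
\begin{equation}\label{green}
W_{n+1}(f,g)-W_n(f,g)=g_n(Jf)_n-f_n(Jg)_n .
\end{equation}
Let $f$ be any real sequence and $W_n:=W_n(f,\phi)$. Since $\omega_nf_n=\IM(\phi_n\overline{W_n})$, we have for large $n$
\[
|f_n|\le\frac{|\phi_n||W_n|}{\omega_n},\qquad
|W_{n+1}|\le\Big(1+\frac{|\phi_n(J\phi)_n|}{\omega_n}\Big)|W_n|+|\phi_n(Jf)_n| .
\]
The infinite product of the factors in parentheses converges. Iterating, we find for each $c>1$ an index $N_0$, independent of $f$, such that
\begin{equation}\label{key}
\max\Big\{|W_n|,\frac{|f_n|}{|\phi_n|}\Big\}\le c\Big(|W_m|+\sum_{k=m}^{n-1}|\phi_k(Jf)_k|\Big),
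\qquad n\ge m\ge N_0 .
\end{equation}
In particular, every solution $u$ satisfies $u_n=O(|\phi_n|)$ and $W_n(u,\phi)=O(1)$. Conversely, if $u,v$ are solutions with $W_n(u,v)=1$, then
\[
\phi_n=v_nW_n(u,\phi)-u_nW_n(v,\phi)=O(|u_n|+|v_n|).
\]
Thus \emph{under \eqref{app} the lcc occurs if and only if $\phi$ is square summable}. By \eqref{mod} this means $\beta>1$.

\subsubsection*{\underline{Step 2:} The lower bound, by a determinant}

Assume the lcc. Let $e_0,e_1,\dots$ be the standard basis and $g_k:=(J-i)e_k$. As the defect is nonzero, some $p\in\ell^2\setminus\{0\}$ is orthogonal to all $g_k$. It satisfies $Jp=-ip$, so $p_0\ne0$. Hence $e_0$ has distance at least $d:=|p_0|/\|p\|>0$ from the span of the $g_k$.

The vectors $e_0,g_0,\dots,g_{N-1}\in\mathbb C^{N+1}$ form a triangular matrix with diagonal $1,\rho_0,\dots,\rho_{N-1}$. Computing their volume as height times base gives
\[
\rho_0\cdots\rho_{N-1}\ge d\sqrt{\det G},
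\]
where $G$ is the Gram matrix of $g_0,\dots,g_{N-1}$. This matrix represents the form $\|(A-i)f\|^2$ on the span of $e_0,\dots,e_{N-1}$. List $\sigma(J)$ as $\lambda_0,\lambda_1,\dots$ by increasing modulus. By the min--max principle, the eigenvalues of $G$ in increasing order are at least $|\lambda_0-i|^2,\dots,|\lambda_{N-1}-i|^2$. Therefore
\[
\prod_{j=0}^{N-1}\frac{|\lambda_j-i|}{\rho_j}\le\frac1d\qquad\text{for all }N .
\]
The factors are positive, so their lower limit is at most $1$. Since $n_\sigma(|\lambda_j|)>j$ and $\rho_j\sim x_0j^\beta$, we get
\[
\limsup_{r\to\infty}\frac{n_\sigma(r)}{r^{1/\beta}}\ge\limsup_{j\to\infty}\frac j{|\lambda_j|^{1/\beta}}\ge x_0^{-1/\beta}.
\]

\subsubsection*{\underline{Step 3:} The upper bound, by a dimension count}

Assume the lcc and fix $r>0$. Write $\|\cdot\|_I$ for the norm of $\ell^2(I)$. Call a finite or infinite interval $I\subseteq\N$ with first element $m\ge1$ \emph{good} if
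\[
r\|f\|_I\le\|Jf\|_I\quad\text{for all real }f\in\dom A\text{ with }f_{m-1}=f_m=0 .
\]
If $S\subseteq\N$ is finite, contains $0$, and all maximal intervals of $\N\setminus S$ are good, then
\begin{equation}\label{count}
n_\sigma(r)\le2+\#\big(S\cup(S+1)\big).
\end{equation}
Otherwise some real combination $f\ne0$ of the eigenvectors with eigenvalues in $(-r,r)$ would vanish on $S\cup(S+1)$. It would satisfy $\|Jf\|<r\|f\|$, whereas summing squares over the good intervals gives $r\|f\|\le\|Jf\|$.

Fix $c>1$ and $N\ge N_0$. If $I\subseteq[N,\infty)$ starts at $m$ and $f_{m-1}=f_m=0$, then $W_m=0$. So \eqref{key} and the Cauchy--Schwarz inequality give
\[
\|f\|_I\le c\|\phi\|_I^2\|Jf\|_I .
\]
Thus $I$ is good if $cr\|\phi\|_I^2\le1$. Put
\begin{equation}\label{tail}
t_n:=cr\sum_{k\ge n}|\phi_k|^2,\qquad
S_N:=\{n\ge N:\ (t_{n+1},t_n]\text{ contains an integer}\}.
\end{equation}
The intervals $(t_{n+1},t_n]$, $n\ge N$, partition $(0,t_N]$, so $\#S_N\le t_N$. If $I\subseteq[N,\infty)$ avoids $S_N$, then $\bigcup_{n\in I}(t_{n+1},t_n]$ is an interval of length $cr\|\phi\|_I^2$ without integers. Hence $I$ is good.

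Now \eqref{count} with $S=\{0,\dots,N-1\}\cup S_N$, together with \eqref{mod}, gives
\[
n_\sigma(r)\le N+3+2t_N=N+3+\big(c+o(1)\big)\frac{2ar}{x_0}\cdot\frac{N^{1-\beta}}{\beta-1},
\]
where $o(1)$ refers to $N\to\infty$. For $N=\lceil(2ar/x_0)^{1/\beta}\rceil$ and $r\to\infty$, the right side is $N\big(1+\frac c{\beta-1}+o(1)\big)$. Letting $c\downarrow1$ completes the proof of \eqref{dens}, and \eqref{dens} implies $\rho(\sigma(J))=1/\beta$.\qed

\section{Proof of Theorem 2}

Conjugating $-J$ by $\operatorname{diag}((-1)^n)$ changes the sign of $q_n$ and preserves $\rho_n$, $n_\sigma$ and the ratios $y_j/y_0$. So we may assume $y_0=-2x_0$. With $w_n:=\rho_n+\rho_{n-1}+q_n$ we have
\begin{align}
(Jf)_n&=\rho_n(f_{n+1}-f_n)-\rho_{n-1}(f_n-f_{n-1})+w_nf_n\label{div}\\
&=\rho_{n-1}(f_{n+1}-2f_n+f_{n-1})+(\rho_n-\rho_{n-1})(f_{n+1}-f_n)+w_nf_n .\label{nondiv}
\end{align}
From \eqref{as2} we get $\rho_n-\rho_{n-1}=\beta x_0n^{\beta-1}+O(n^{\beta-2})$ and
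\[
w_n=z_1n^{\beta-1}+z_2n^{\beta-2}+O(n^{\beta-2-\epsilon}),
\]
where $z_1=x_0(\beta_*-\beta)$ and $z_2=2x_2+y_2+(\beta-1)(\frac12\beta x_0-x_1)$. For $\beta=\beta_*$ this is the number $z_2$ of the theorem.

\subsubsection*{\underline{Step 1:} Size of solutions}

\paragraph*{Case 1: $z_1<0$, or $z_1=0$ and $\beta\le2$.}
Here $\lambda:=\sup_nw_n$ is finite, and \eqref{wouk} applies to $J-\lambda$. So $J$ is in the lpc.

\paragraph*{Case 2: $z_1>0$.}
Put $b:=\sqrt{z_1/x_0}$, $\gamma:=\frac\beta2-\frac14$ and $\phi_n:=\phi(n)$, where
\[
\phi(x):=(x_0b)^{-1/2}x^{-\gamma}e^{2ib\sqrt x}.
\]
Then $\omega_n=\rho_{n-1}|\phi_n\phi_{n-1}|\sin\big(2b(\sqrt n-\sqrt{n-1})\big)\to1$. Differentiation gives $\phi^{(k)}(x)=O(x^{-\gamma-k/2})$ and
\[
\phi''+\frac\beta x\phi'+\frac{b^2}x\phi=\frac{\gamma(\gamma+1-\beta)}{x^2}\,\phi .
\]
By Taylor's formula, the second and first differences of $\phi$ in \eqref{nondiv} are $\phi''(n)+O(n^{-\gamma-2})$ and $\phi'(n)+O(n^{-\gamma-1})$. Hence
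\[
(J\phi)_n=x_0n^\beta\Big(\phi''(n)+\frac\beta n\phi'(n)+\frac{b^2}n\phi(n)+O(n^{-\gamma-2})\Big)=O(n^{\beta-\gamma-2}).
\]
Thus $\phi_n(J\phi)_n=O(n^{-3/2})$, and \eqref{app} holds. The lcc occurs exactly when $\gamma>\frac12$, that is, when $\beta>\frac32$.

\paragraph*{Case 3: $z_1=0$ and $\beta>2$.}
Consider the indicial polynomial $\chi(s):=s(s+\beta-1)+z_2/x_0$. It satisfies
\begin{equation}\label{chi}
\chi\big(t-\tfrac12\big)=t^2+(\beta-2)t+\tfrac12\big(\tfrac32+\tfrac{2z_2}{x_0}-\beta\big).
\end{equation}

\emph{Case 3a: $\beta\ge\frac32+\frac{2z_2}{x_0}$.}
Fix $0<\eta<\min\{\epsilon,\beta-2\}$. Then $\chi(-\frac12)\le0$ and $\chi(-\frac12-\eta)<0$. By \eqref{nondiv}, $J$ maps $n^s$ to $x_0n^{\beta+s-2}(\chi(s)+O(n^{-\epsilon}))$. So $\psi_n:=n^{-1/2}+n^{-1/2-\eta}$ satisfies $(J\psi)_n\le0$ from some index $m\ge2$ on.

Let $u$ be the solution which starts with $u_{m-1}=\psi_{m-1}$ and $u_m=\psi_m$. By \eqref{green} and induction, $W_n(u,\psi)\ge0$ and $u_n/\psi_n\ge u_{n-1}/\psi_{n-1}\ge1$ for $n\ge m$. Hence $u\notin\ell^2$, and $J$ is in the lpc.

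\smallskip
\emph{Case 3b: $\beta<\frac32+\frac{2z_2}{x_0}$.}
All coefficients in \eqref{chi} are positive, so for some $\gamma>\frac12$ both zeros of $\chi$ have real part less than $-\gamma$. For a solution $u$, put $Y_n:=(u_n,\,n(u_n-u_{n-1}))^T$. Then \eqref{div} becomes
\[
Y_{n+1}=\Big(\mathrm{Id}+\frac{B+o(1)}n\Big)Y_n,\qquad
B:=\begin{pmatrix}0&1\\-z_2/x_0&1-\beta\end{pmatrix},
\]
and $B$ has characteristic polynomial $\chi$. Choose a basis of $\mathbb C^2$ in which $B$ is triangular with a sufficiently small off-diagonal entry. Since $|1+s/n|=1+\RE s/n+O(n^{-2})$, the maximum norm in this basis satisfies $\|Y_{n+1}\|\le(1-\gamma/n)\|Y_n\|$ for large $n$. Thus $u_n=O(n^{-\gamma})$, and $J$ is in the lcc. Condition \eqref{app} holds for $\phi:=v+iu$, where $u,v$ are solutions with $W_n(u,v)=1$.

\subsubsection*{\underline{Step 2:} The lower bound}

The determinant argument of Section~2 needs only the lcc and $\rho_n\sim x_0n^\beta$ with $\beta>0$. It gives $\limsup_{r\to\infty} n_\sigma(r)/r^{1/\beta}\ge x_0^{-1/\beta}$, and so $\rho(\sigma(J))\ge1/\beta$.

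\subsubsection*{\underline{Step 3:} The upper bound}

In the lcc, Step~1 has supplied a sequence $\phi_n=O(n^{-\gamma})$ with $\gamma>\frac12$ which satisfies \eqref{app}. Take $c=2$, and let $N\ge N_0$ be a power of $2$. As before, the set $S_N$ from \eqref{tail} cuts $[N,\infty)$ into good intervals, and $\#S_N=O(rN^{1-2\gamma})$. Below $N$ we now cut more sparingly.

Let $M<N$ be one of $1,2,4,\dots$, and put $\mu_M:=\max_{M\le n<2M}|w_n|$. Let $I\subseteq[M,2M)$ be an interval with $L$ elements, starting at $m$. If $f_{m-1}=f_m=0$, summing \eqref{div} twice gives
\[
f_n=\sum_{j=m}^{n-1}\frac1{\rho_j}\sum_{k=m}^j\big((Jf)_k-w_kf_k\big),\qquad n\in I .
\]
So, with a constant $C$ depending only on $J$,
\[
\|f\|_I\le CL^2M^{-\beta}\big(\|Jf\|_I+\mu_M\|f\|_I\big).
\]
Consequently $I$ is good if $L\le L_M:=\big(CM^{-\beta}(r+\mu_M)\big)^{-1/2}$. Select every $(\lfloor L_M\rfloor+1)$-th point of $[M,2M)$, starting with $M$. The number of selected points is at most
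\begin{equation}\label{dyad}
\min\Big\{M,1+\frac M{L_M}\Big\}
=O\Big(1+\min\{M,r^{1/2}M^{1-\beta/2}\}+\mu_M^{1/2}M^{1-\beta/2}\Big).
\end{equation}
The minimum on the right is at most $r^{1/\beta}$ if $\beta\ge2$, and at most $r^{1/2}N^{1-\beta/2}$ if $\beta<2$. The last term is $O(N^{1/2})$ in Case~2 and $O(1)$ in Case~3b.

In Case~2 choose $N\asymp r^{1/(\beta-1)}$. Then $rN^{1-2\gamma}$, $r^{1/2}N^{1-\beta/2}$ and $N^{1/2}$ are all of size $r^{1/(2(\beta-1))}$. In Case~3b choose $N\asymp r^{1/(2\gamma-1)}$, so that $\#S_N=O(1)$. In both cases $\#S_N$ and \eqref{dyad} are $O(r^\kappa)$, uniformly in $M$, where
\[
\kappa:=\max\Big\{\frac1\beta,\frac1{2(\beta-1)}\Big\},
\]
and there are $O(\log r)$ values of $M$. Apply \eqref{count} to the set consisting of $0$, $N-1$, the selected points and $S_N$. This yields $n_\sigma(r)=O(r^\kappa\log r)$, and hence $\rho(\sigma(J))\le\kappa$.

\subsubsection*{\underline{Step 4:} Collecting the cases}

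The sign of $z_1$ is that of $\beta_*-\beta$. By Step~1, the lcc therefore occurs precisely when $\frac32<\beta<\beta_*$, or when $\beta=\beta_*$ and $2<\beta<\frac32+\frac{2z_2}{x_0}$. Steps~2 and~3 then give the density estimate and $1/\beta\le\rho(\sigma(J))\le\kappa$. Since $\kappa=1/\beta$ for $\beta\ge2$ and $\kappa=1/(2(\beta-1))$ for $\frac32<\beta<2$, all assertions follow.\qed

\begin{remark}
In case (ii) of Theorem~\ref{T1}, the expansions \eqref{as1} entered only through three properties: $\rho_n\sim x_0n^{\beta_1}$; the sequences $\rho_{n-1}/\rho_n$ and $q_n/\rho_n$ have bounded variation; and $\theta:=\lim q_n/\rho_n$ lies in $(-2,2)$. The conclusions hold under these assumptions alone, with $a=(1-\theta^2/4)^{-1/2}$.
\end{remark}

\end{document}
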